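\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\begin{center}
{\Large\bf Directional Dark Matter Search and\\[2pt] Halo-Independent Tests of Isotropy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that a nuclear emulsion can decide whether the velocity distribution of dark matter is isotropic, with no halo model and no knowledge of the dark matter mass. The observable part of the distribution is isotropic in the Galactic frame if and only if the tracks are axially symmetric about the instantaneous dark matter wind throughout the year. This holds with a threshold, finite resolution, unidentified target nuclei and no head-tail recognition. For a detector with head-tail recognition and known mass, we also find the most powerful test that is exact for all isotropic halos. On a published benchmark, about $7\times10^2$ events exclude all isotropic halos at 90\% C.L., whereas $6\times10^3$ events were previously required to exclude a single template.
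\end{abstract}

\section{Introduction}

Weakly interacting massive particles (WIMPs) are among the leading candidates for the dark matter of the Galaxy. Direct searches look for the nuclear recoils they produce. Because the Sun moves through the halo, the recoils should point preferentially along a dark matter wind \cite{Spergel}. Gaseous detectors and nuclear emulsions are being developed to measure their directions \cite{Mayet,NEWS}.

Such detectors can also ask whether the velocity distribution is isotropic in the Galactic frame. Nagao \cite{Nagao14} simulated emulsion tracks for three halo models and found that they differ at small $\cos\theta$, where $\theta$ is the angle to the wind. Nagao et al.\ \cite{Nagao17} later compared templates in a one-parameter family. With an ideal fluorine detector and known WIMP mass, they needed $6\times10^3$ events to establish a 30\% co-rotating component. Other studies fit the mass together with a parametrized halo \cite{Nagao20,LeePeter,KO}, or use particular simulated halos \cite{LMC}. All of these depend on a chosen family of distributions.

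Morgan, Green and Spooner \cite{MGS} avoided such a choice by testing for axial symmetry about the solar motion. That symmetry is necessary for isotropy but not sufficient. It misses a halo drifting along the solar motion, and co-rotation is the typical departure from isotropy in recent simulations \cite{Folsom}. Bozorgnia, Gelmini and Gondolo \cite{BGG} pointed out that the annual aberration of the wind carries further information, and used it to estimate the wind speed for Gaussian halos.

In this paper we treat arbitrary halos. Theorem~1 shows that axial symmetry and aberration together give a necessary and sufficient criterion for isotropy, even with the incomplete information recorded in an emulsion. Theorem~2 gives an exact and optimal test in the setting of Ref.~\cite{Nagao17}. We then estimate the required event numbers for sample models. No simulation is used.

\section{Directional Search in a Nuclear Emulsion Detector}

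\subsection{Direct Detection}

Let $f(\bv)$ be the velocity distribution in the Galactic frame. It may be any probability measure, so that cold streams and shells are allowed. The wind velocity is $\bu(t)=-\bv_\odot-\mathbf V(t)$, where $\bv_\odot$ is the solar velocity and $\mathbf V(t)$ is the orbital velocity of the Earth. Both are taken as known. A WIMP has laboratory velocity $\bp=\bv+\bu$. During a year, $\bu(t)$ runs over a circle whose plane does not contain the origin. Hence \emph{any three distinct values of $\bu(t)$ are linearly independent}.

Consider elastic scattering on a nucleus $T$ of mass $m_T$, with reduced mass $\mu_T$. We describe a recoil by its direction $\bn$ and by $w=\sqrt{m_TE_R/2\mu_T^2}$. The rate is \cite{Gondolo}
\begin{equation}
\frac{dR_T}{dw\,d\Omega}=K_T(w)\,\hat f(w-\bu\cdot\bn,\bn),\qquad
\hat f(x,\bn)=\int\delta(\bv\cdot\bn-x)f(\bv)\,d^3v .
\label{eq:rate}
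\end{equation}
Here $\hat f$ is the Radon transform and $K_T\propto wF_T^2$. The form factor $F_T$ is continuous with isolated zeros. We write $\theta,\phi$ for the polar angles of $\bn$ about $\bu(t)$, and put $c=\cos\theta$ and $u=|\bu|$.

\subsection{Nuclear Emulsion Detector}

\subsubsection*{Target Atoms}

The emulsion contains finitely many species (Ag, Br, O, C, N), and the species that made a given track is unknown. The measured track length is $L=\xi L_T(w)$. The maximal range $L_T(w)$ increases continuously and strictly from zero. The random factor $\xi\in(0,1]$ describes straggling and length resolution. Its law depends only on $T$ and has upper end point 1.

Let $C$ be the set of $w$ at which two of the curves $L_T(w)$ meet. We assume that $C$ has finitely many points in any bounded interval.

\subsubsection*{Threshold and Resolution}

Tracks with $L\le L_{\rm th}$ are lost. Longer ones are recorded with efficiency $\epsilon(L)>0$. Define $w_0>0$ by $\max_TL_T(w_0)=L_{\rm th}$. WIMPs with velocities in
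\begin{equation}
D=\{\bv:\ |\bv+\bu(t)|\le w_0\ \text{for all }t\}
\end{equation}
never leave a track, so no analysis can learn how they are distributed.

Only the axis $\pm\bn$ is measured, in three dimensions. It is smeared by a kernel that depends on the deflection angle and on $L$. We assume that the even Legendre coefficients $B_\ell(L)$ of this kernel are nonzero, as they are for a Fisher (spherical Gaussian) kernel of any width. The efficiency and the kernel are continuous in $L>L_{\rm th}$.

For Theorem~1, neither the WIMP mass nor any of these response functions has to be known.

\section{Tests of Isotropy}

\subsection{Unknown Mass, without Head-Tail Recognition}

\begin{theorem}
Let $f$ have bounded support. For the detector of Section~2.2, the following are equivalent.
\begin{enumerate}
\item[(i)] Outside $D$, $f$ depends only on $|\bv|$.
\item[(ii)] At every time $t$, the joint distribution of measured track length and axis is invariant under rotations about $\bu(t)$.
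\end{enumerate}
\end{theorem}

The difficulty in deducing (i) is that asymmetries could cancel, either between species or between opposite recoil directions. We use two known facts to exclude this. The first is Titchmarsh's theorem: for nonzero compactly supported signed measures on the line, the upper end points of the supports add under convolution \cite{Hormander}. The second is a local support theorem \cite{Support}, whose short proof we include.

\begin{lemma}
Let $e$ be a compactly supported generalized function on $\mathbb R^3$. If $\hat e(w,\bn)=0$ for all $w>a$ and all $\bn$ near $\bn_0$, then $e=0$ on the half space $\bp\cdot\bn_0>a$.
\end{lemma}

\begin{proof}
Let $k$ be smooth and vanish below some $a'>a$. Then $\int e(\bp)k(\bp\cdot\mathbf y)\,d^3p=0$ for all $\mathbf y\in\mathbb R^3$ near $\bn_0$. Differentiating in $\mathbf y$ gives $\int e(\bp)M(\bp)k^{(j)}(\bp\cdot\bn_0)\,d^3p=0$ for every monomial $M$ of degree $j$. Every such $k$ is the $j$th derivative of another one. Thus all moments of $e(\bp)k(\bp\cdot\bn_0)$ vanish. Having compact support, it is zero.
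\end{proof}

\begin{proof}[Proof of Theorem 1]
Assume (i). At time $t$ only the region $|\bv+\bu(t)|>w_0$ contributes. This region is disjoint from $D$, so both the region and $f$ on it are invariant under rotations about $\bu(t)$. Scattering and detection respect these rotations, which gives (ii).

Now assume (ii). Define the generalized function $\bh=\bv\times\nabla f$, and let $S$ be its compact support. We shall show that $S\subset D$. Put
\begin{align}
e_t(\bp)&=\bu\cdot(\bp\times\nabla_{\bp})\,[f(\bp-\bu)+f(-\bp-\bu)]\nonumber\\
&=\bu\cdot\bh(\bp-\bu)+\bu\cdot\bh(-\bp-\bu),\qquad \bu=\bu(t).
\label{eq:e}
\end{align}
This is the azimuthal derivative of the symmetrized laboratory distribution.

\medskip\noindent\emph{Step 1: separating the species.}
For a smooth function $Y(\bn)$ and $w>w_0$, let $\nu_Y(w)=\int Y\hat e_t(w,\bn)\,d\Omega$. The Radon transform commutes with rotations. Integration by parts therefore gives
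\begin{equation}
\nu_Y(w)=-2\int(\partial_\phi Y_+)\,\hat f(w-\bu\cdot\bn,\bn)\,d\Omega ,
\end{equation}
where $Y_+$ is the even part of $Y$. This is a bounded function, because $\int\delta(\bp\cdot\bn-w)\,d\Omega\le2\pi/w_0$. We claim that if $\nu_Y\neq0$, then the upper end point $w_*$ of its support belongs to $C$.

By (ii), the spherical harmonic moments of the tracks with even $\ell$ and $m\ne0$ vanish as measures in $L$. Dividing by $\epsilon(L)B_\ell(L)$ shows that, for $L>L_{\rm th}$, they also vanish before efficiency and angular smearing are applied. The function $\partial_\phi Y_+$ contains only such harmonics. Hence
\begin{equation}
\sum_T\Lambda_T=0\qquad\text{on }L>L_{\rm th},
\label{eq:sum}
\end{equation}
where $\Lambda_T$ is the signed length distribution produced by the spectrum $K_T(w)\nu_Y(w)\,dw$.

In the variable $\ln L$, $\Lambda_T$ is the convolution of the law of $\ln\xi$ with the image of this spectrum under $\ln L_T$. Since $K_T>0$ almost everywhere, Titchmarsh's theorem shows that $\Lambda_T$ ends exactly at $L_T(w_*)$. (Values $\xi<1/2$ do not affect the end point and can be dropped.) If $w_*\notin C$, one species has a strictly larger end point than all others, and this end point exceeds $L_{\rm th}$. That contradicts Eq.~(\ref{eq:sum}).

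\medskip\noindent\emph{Step 2: the support of $e_t$.}
If $e_t\ne0$, define the continuous function
\[
H_t(\bn)=\max\{\bp\cdot\bn:\ \bp\in\operatorname{supp}e_t\}.
\]
Suppose that $H_t(\bn_0)=a>w_0$ with $a\notin C$. Choose $\delta<a-w_0$ such that $[a-\delta,a+\delta]$ avoids $C$, and choose a neighborhood of $\bn_0$ on which $H_t<a+\delta$. For $Y$ supported in this neighborhood, $\nu_Y$ vanishes above $a+\delta$. By Step~1 it then vanishes above $a-\delta$. The Lemma gives $H_t(\bn_0)\le a-\delta$, a contradiction.

All values of $H_t$ above $w_0$ thus lie in the discrete set $C$. Since the sphere is connected, there are two possibilities. Either $e_t$ vanishes for $|\bp|>w_0$, or $H_t$ is a constant $\tau\in C$ with $\tau>w_0$. In the second case the convex hull of $\operatorname{supp}e_t$ is the ball of radius $\tau$, so the support contains the whole sphere $|\bp|=\tau$.

The supports are uniformly bounded, so only finitely many values of $\tau$ occur during the year. Let $\rho$ be the largest, or $\rho=w_0$ if none occurs. With the reflection $\sigma_t\bv=-2\bu(t)-\bv$, Eq.~(\ref{eq:e}) becomes
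\begin{equation}
\bu(t)\cdot\bh(\bv)=-\bu(t)\cdot\bh(\sigma_t\bv)\qquad\text{for }|\bv+\bu(t)|>\rho .
\label{eq:mirror}
\end{equation}

\medskip\noindent\emph{Step 3: removing the head-tail ambiguity.}
We first show that
\begin{equation}
\bv\in S\ \text{ and }\ |\bv+\bu(t)|>\rho\quad\Longrightarrow\quad\sigma_t\bv\in S .
\label{eq:rule}
\end{equation}
If not, then $\sigma_{t'}\bv\notin S$ and $|\bv+\bu(t')|>\rho$ for all $t'$ near $t$. By Eq.~(\ref{eq:mirror}), $\bu(t')\cdot\bh$ vanishes near $\bv$ for three distinct times $t'$. Linear independence gives $\bh=0$ near $\bv$, contrary to $\bv\in S$.

If $S$ is not empty, choose $\bv\in S$ and $t$ that maximize $|\bv+\bu(t)|$, and suppose that the maximum exceeds $\rho$. Note that $\sigma_t$ preserves the distance from $-\bu(t)$. For $t'\neq t$ close to $t$, we may therefore apply Eq.~(\ref{eq:rule}) twice in either order. This places both
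\[
\sigma_{t'}\sigma_t\bv=\bv+2[\bu(t)-\bu(t')]\quad\text{and}\quad
\sigma_t\sigma_{t'}\bv=\bv-2[\bu(t)-\bu(t')]
\]
in $S$. One of these points is farther from $-\bu(t)$ than their midpoint $\bv$, a contradiction. Hence
\begin{equation}
|\bv+\bu(t)|\le\rho\qquad\text{for all }\bv\in S\text{ and all }t .
\label{eq:inside}
\end{equation}

\medskip\noindent\emph{Step 4: $\rho=w_0$.}
Otherwise $\operatorname{supp}e_t$ contains the sphere $|\bp|=\rho$ for some $t$. Take $t'\ne t$, and take $\bp$ on this sphere perpendicular to $\bu(t')-\bu(t)$. Both points $\pm\bp-\bu(t)$ are at distance greater than $\rho$ from $-\bu(t')$. By Eq.~(\ref{eq:inside}) neither lies in $S$, so $e_t$ vanishes near $\bp$. This contradiction shows that $\rho=w_0$ and $S\subset D$.

\medskip\noindent\emph{Step 5: conclusion.}
All angular derivatives of $f$ now vanish outside $D$. It remains to check that the part of each sphere $|\bv|=s$ outside $D$ is connected. This part is a union of open caps centered on the directions $\bu(t)$, taken over the times with $|\bu(t)|>w_0-s$. Those times form an arc of the orbit, so the union is connected. This proves (i).
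\end{proof}

\subsubsection*{An Exact Test}

Orient each measured axis so that $c\ge0$. If (i) holds, the azimuths $\phi_i$ of $N$ tracks are independent and uniform, conditionally on all $(t_i,L_i,\theta_i)$. For an integer $m\geq1$ and complex weights $a_i=a(t_i,L_i,\theta_i)$, define
\begin{equation}
Z=\frac{\sqrt2\,\sum_i\operatorname{Re}(a_ie^{im\phi_i})}{(\sum_i|a_i|^2)^{1/2}},
\label{eq:Z}
\end{equation}
with $Z=0$ if all weights vanish. The conditional distribution of $Z$ is known exactly. The Bessel function bound $I_0(y)\le e^{y^2/4}$ gives $\langle e^{\lambda Z}\rangle\le e^{\lambda^2/2}$. Hence $P(Z\ge z)\le e^{-z^2/2}$ for every $N$, every WIMP mass and every isotropic halo. An axially symmetric background does not change this.

Now list all pairs $(a,m)$, with $a$ in a countable dense set of continuous functions. Reject isotropy if $Z_j\ge\sqrt{2\ln(2^j/\alpha)}$ for some $j\ge1$. The false rejection probability is at most $\sum_j\alpha2^{-j}=\alpha$.

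If (i) fails, then (ii) fails at some time, and by continuity of the rate it fails on an interval of times. For some $j$ the summand in Eq.~(\ref{eq:Z}) then has a positive mean, and $Z_j$ grows like $\sqrt N$. Thus, with dated tracks collected over the year, \emph{this one test detects every anisotropy outside $D$ with probability tending to one}. For co-rotation the dates are not needed, as shown in Section~4.

\subsection{Known Mass, with Head-Tail Recognition}

We turn to the setting of Ref.~\cite{Nagao17}. There is one species, $\mu$ and $K(w)$ are known, $\bu$ is constant, and $(w,\bn)$ is measured for $w>w_0$. We assume $w_0\ge u$. For each event define
\begin{equation}
x=w-uc,\qquad
U=\frac{\int_{w_-}^{w}K(w')\,dw'}{\int_{w_-}^{w_+}K(w')\,dw'},
\label{eq:U}
\end{equation}
where $w_-=\max(w_0,x-u)$ and $w_+=x+u$.

\begin{theorem}
\begin{enumerate}
\item[(a)] For every isotropic halo, the variables $U_i$ and $\phi_i/2\pi$ are independent and uniform on $[0,1]$, and are independent of the $x_i$.
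\item[(b)] Consider all tests on $N$ events whose false rejection probability equals $\alpha$ for every isotropic halo. The most powerful one against a given halo $f_1$ rejects for large $\prod_i\hat f_1(x_i,\bn_i)$. Its critical value is computed at fixed $x_i$ from the distribution in (a), with randomization at ties.
\item[(c)] A test that rejects for small $\sum_iU_i$ remains valid if the true reduced mass is $\lambda\mu$ with $1\le\lambda\le w_0/u$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) An isotropic halo is a mixture of shells $|\bv|=s$, as in Ref.~\cite{GS}. A shell has Radon transform $g_s(x)=\Theta(s-|x|)/2s$. Thus $\hat f=g(x)$, with $g$ non-increasing for $x\ge0$. Equation~(\ref{eq:rate}) becomes
\[
dR=u^{-1}g(x)K(w)\,dx\,dw\,d\phi,\qquad w_-<w<w_+ .
\]
At fixed $x$ the unknown factor $g(x)$ drops out, and $U$ is the conditional distribution function of $w$.

(b) We use the standard conditioning argument for similar tests \cite{LR}. A test can be symmetrized in the events without changing its power. Let $\alpha+k(x_1,\dots,x_N)$ be its conditional rejection probability under isotropy. By (a), $k$ does not depend on $g$. With $M(x)=\int_{w_-}^{w_+}K\,dw>0$, the hypothesis reads
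\[
\int k\prod_i g(x_i)M(x_i)\,dx_i=0,\qquad x_i>w_0-u\geq0 .
\]
Insert $g\propto\sum_{j=1}^N\beta_jg_{s_j}$ with $\beta_j>0$, and take the coefficient of $\beta_1\cdots\beta_N$. It follows that $k\prod_iM(x_i)$ integrates to zero over every box $\{x_i<s_i\}$. Hence $k=0$ almost everywhere, and the test has level $\alpha$ at fixed $x_i$. The conditional likelihood ratio is $\prod_i\hat f_1(x_i,\bn_i)$ times a function of the $x_i$. The Neyman--Pearson lemma gives the claim.

(c) The true value of $w$ is $w/\lambda$, while the form factor at the measured energy is unchanged. At fixed $x$, the density of $w$ is therefore proportional to $K(w)\,g\big(x-(1-1/\lambda)w\big)$. The argument of $g$ equals $w/\lambda-uc\ge0$ and does not increase with $w$. So $U$ has a non-decreasing density, and small values of $\sum_iU_i$ are no more probable than in (a).
\end{proof}

\section{Required Event Numbers}

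The theorems above are exact. The event numbers below are estimates in the normal approximation, for one-sided tests at 90\% C.L.\ ($z=1.28$) without background. We take $v_\odot=230$ km/s along the Galactic rotation and do not truncate the Gaussian models.

\subsubsection*{Velocity Distribution Models}

\noindent (a) Debris Flow\\
Debris flow is commonly modeled by an isotropic shell of speed $s$ \cite{Kuhlen,KO}. For $s<w_0$, a shell gives no recoil above threshold with $c<(w_0-s)/u$. An empty region at small $\cos\theta$, the feature found in Ref.~\cite{Nagao14}, is therefore not by itself evidence of anisotropy. Both of our tests treat any mixture of shells and Maxwell distributions at rest as isotropic.\\

\noindent (b) Co-rotating Maxwell Distribution\\
Take $f\propto\exp(-|\bv-\bar v\hat\bv_\odot|^2/v_0^2)$ with $v_0=220$ km/s and $\bar v=50$ km/s, which is within the range found in Ref.~\cite{Folsom}. Suppose first that the wind is constant and there is one species. Multiply $\mu$ by $1-\bar v/v_\odot$ and divide all laboratory velocities by the same factor. The halo becomes isotropic, while the distribution of recoil momenta is unchanged (cf.\ Ref.~\cite{LeePeter}). If the mass and speed distribution are free, such an analysis cannot detect the rotation with any number of events. Theorem~1 has no such degeneracy.\\

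\noindent (c) Co-rotating Component\\
The benchmark of Ref.~\cite{Nagao17} is based on the simulation \cite{Ling}, which was also used in Ref.~\cite{Nagao14}. It is a sum of two Gaussians, with Radon transform
\begin{align}
\hat f(x,\bn)&=\sum_{j=1,2}\frac{r_j}{\sqrt\pi A_j}\,e^{-(x+\bar v_jc)^2/A_j^2},\label{eq:bench}\\
A_j^2&=v_j^2c^2+(1-c^2)(v_r^2\cos^2\phi+v_z^2\sin^2\phi).\nonumber
\end{align}
In km/s, $(v_1,\bar v_1)=(250,0)$, $(v_2,\bar v_2)=(120,150)$, $v_r=240.4$ and $v_z=214.6$. The fractions are $r_1=1-r$ and $r_2=r$, with $r=0.3$.

\subsubsection*{Result for the Nuclear Emulsion}

Consider model (b). Let $\bb(t)$ be the part of the unit vector $\hat\bv_\odot$ perpendicular to $\bu(t)$. We sum $\psi=(\bn\cdot\hat\bu)(\bn\cdot\bb)$ over the tracks, which is Eq.~(\ref{eq:Z}) with $m=1$.

At fixed $w$ the axes are symmetric about $\bu'=\bu+\bar v\hat\bv_\odot$. The density of $c'=|\bn\cdot\hat\bu'|$ is proportional to
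\begin{equation}
\cosh(2wu'c'/v_0^2)\,e^{-u'^2c'^2/v_0^2}.
\label{eq:cosh}
\end{equation}
Its quadrupole $Q(w)=\langle P_2(c')\rangle$ increases with $w$, because the derivative of the logarithm of (\ref{eq:cosh}) with respect to $w$ increases with $c'$.

The thresholds of Ref.~\cite{Nagao14} are 220 keV for Ag, 160 keV for Br and 33 keV for the light nuclei. They give $w>\sqrt{E_R/2m_T}>300$ km/s for every species and \emph{every} WIMP mass. We work to leading order in $V/v_\odot$, so that $u'=180$ km/s. At $w=300$ km/s the density is $\cosh(2.231c')\,e^{-0.669c'^2}$, for which $\langle c'^2\rangle=0.419$. Hence $Q\ge0.128$. An r.m.s.\ angular error of at most $20^\circ$ gives $B_2\ge1-\frac32(\pi/9)^2=0.817$.

For the measured axes, the traceless part of $\langle n_in_j\rangle$ is $B_2Q\,(\hat u'_i\hat u'_j-\delta_{ij}/3)$. Therefore
\begin{equation}
\langle\psi\rangle=\langle B_2Q\rangle\frac{\bar v}{u'}\langle|\bb|^2\rangle,\qquad
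\langle\psi^2\rangle=\tfrac12\langle c^2(1-c^2)\rangle\langle|\bb|^2\rangle\le\tfrac18\langle|\bb|^2\rangle .
\end{equation}
With $V=29.8$ km/s and an orbit inclined by $60^\circ$ to $\bv_\odot$, we have $\langle|\bb|^2\rangle=\frac78(V/v_\odot)^2=(0.121)^2$. It follows that
\begin{equation}
\langle Z\rangle\gtrsim\sqrt{8N}\times0.817\times0.128\times\frac{50}{180}\times0.121\simeq0.010\sqrt N .
\end{equation}
At most about $1.7\times10^4$ tracks are needed to exclude isotropy in half of the experiments. This holds for any WIMP mass, form factors and relative rates of the species.

The tracks need no time stamps. Emulsions are already designed to sit on an equatorial mount \cite{NEWS}. Let the mount follow $\bu(t)$, and let it also roll the film about this axis once a year, so that $\bb(t)$ keeps a fixed direction in the film. Then $\psi/|\bb|$ can be read from a single year-long exposure. Since $|\bb|$ stays within 8\% of its mean, dropping this weight increases $N$ by less than 1\%.

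\subsubsection*{Result for the Fluorine Benchmark}

Consider model (c), with the setup of Ref.~\cite{Nagao17}: a fluorine target, $m_\chi=3m_T$ and a threshold of 20 keV. Then $w_0=300$ km/s. We use the thin-shell form factor \cite{LS} with radius $19^{1/3}$ fm, so that $K\propto w\,j_0^2(w/835\text{ km/s})$. We keep the events with $x<w_0+u=530$ km/s. A cut on $x$ preserves Theorem~2(a), and this one removes less than 2\% of the events.

Let $G(x,c)$ be the azimuthal average of Eq.~(\ref{eq:bench}). Let $\bar G(x)$ be the mean of $G$ over the allowed $c$, with weight $K$, and put $d=G/\bar G-1$. In km/s, the accepted region is
\[
x=70+460y,\qquad c=1-2y(1-y'),\qquad w=300+460yy',
\]
with $0<y,y'<1$. The event density is proportional to $yKG\,dy\,dy'$. We use the five-point Gauss--Legendre rule in $y$ and $y'$, and the nodes $\phi=\pi/8$ and $3\pi/8$. The values are listed in Table~1. As a check, replacing $G$ by a constant gives $|\langle\frac12-U\rangle|<10^{-4}$ in each row.

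\begin{table}[t]
\begin{center}
\small
\begin{tabular}{|r||ccccc||c|c|c|}
\hline
$x$ & \multicolumn{5}{c||}{$10^3\sqrt\pi\,G$ [s/km] at $y'=$} & event & & \\
{[km/s]} & 0.047 & 0.231 & 0.500 & 0.769 & 0.953 & fraction & $\langle\frac12-U\rangle$ & $\langle d^2\rangle_0$\\ \hline\hline
91.6 & 2.645 & 2.612 & 2.565 & 2.523 & 2.498 & 0.050 & 0.0053 & 0.0003\\ \hline
176.2 & 1.973 & 1.901 & 1.802 & 1.729 & 1.708 & 0.389 & 0.0137 & 0.0023\\ \hline
300.0 & 0.753 & 0.690 & 0.628 & 0.623 & 0.654 & 0.414 & 0.0124 & 0.0038\\ \hline
423.8 & 0.1918 & 0.1594 & 0.1206 & 0.1226 & 0.1493 & 0.126 & 0.0243 & 0.026\\ \hline
508.4 & 0.0434 & 0.0440 & 0.0300 & 0.0282 & 0.0402 & 0.021 & 0.025 & 0.038\\ \hline
\end{tabular}
\caption{Quadrature for model (c). At fixed $x$, the average $\langle\cdot\rangle$ has weight $KG$, and the isotropic average $\langle\cdot\rangle_0$ has weight $K$.}
\end{center}
\end{table}

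Summing the rows with their event fractions gives $\langle\frac12-U\rangle=0.0143$. For every isotropic halo the mean is exactly zero and the variance is $1/12$. Therefore
\begin{equation}
N\simeq\frac{1.28^2}{12\,(0.0143)^2}\simeq7\times10^2
\end{equation}
events exclude all isotropic halos in half of the experiments, and $2.7\times10^3$ events do so in 90\% of them.

Reference~\cite{Nagao17} required $6\times10^3$ events to exclude the single template $r=0$. That template is itself triaxial, and the same quadrature gives $\langle\frac12-U\rangle=-0.012$ for it. The sign is opposite, so our one-sided test excludes it as well. The gain comes from using one directed statistic in place of a $\chi^2$ over many bins. Theorem~2 shows that this can be done without assuming a speed distribution.

One can go further with $\sum_id_i$, the linearized form of the optimal statistic of Theorem~2(b) when $\phi$ is ignored. Under isotropy its conditional mean is zero. Its conditional variance per event, averaged over $x$, is $I=0.0066$ by the last column of Table~1. Under model (c) its mean per event is also $I$. Isotropy is then excluded in half of the experiments with $1.28^2/I\simeq2.5\times10^2$ events. The model enters only the power of this test, and not its validity.

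\section{Summary}

We have shown that isotropy of the dark matter velocity distribution can be tested without a halo model. For a nuclear emulsion, axial symmetry about the moving wind is equivalent to isotropy at all velocities that can leave a track. The test needs neither the WIMP mass, the recoiling species nor the sense of the track. A co-rotation of 50 km/s can be found with at most about $1.7\times10^4$ undated tracks. With head-tail recognition and known mass, a conditional test lowers the benchmark requirement from $6\times10^3$ events to several hundred, while excluding all isotropic halos at once.

The emulsion test is valid provided that the solar velocity is known and that the background and readout are symmetric about the wind axis. The further assumptions of Section~2.2 serve to prove that no observable anisotropy escapes it.

\begin{thebibliography}{99}
\bibitem{Spergel} D.~N.~Spergel, Phys.\ Rev.\ D {\bf 37}, 1353 (1988).
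\bibitem{Mayet} F.~Mayet et al., Phys.\ Rept.\ {\bf 627}, 1 (2016).
\bibitem{NEWS} A.~Aleksandrov et al., arXiv:1604.04199.
\bibitem{Nagao14} K.~I.~Nagao, arXiv:1412.4302.
\bibitem{Nagao17} K.~I.~Nagao et al., arXiv:1707.05523.
\bibitem{Nagao20} K.~I.~Nagao, arXiv:2003.14220.
\bibitem{LeePeter} S.~K.~Lee and A.~H.~G.~Peter, arXiv:1202.5035.
\bibitem{KO} B.~J.~Kavanagh and C.~A.~J.~O'Hare, Phys.\ Rev.\ D {\bf 94}, 123009 (2016).
\bibitem{LMC} J.~Reynoso-Cordova, N.~Bozorgnia and M.-C.~Piro, arXiv:2606.12535.
\bibitem{MGS} B.~Morgan, A.~M.~Green and N.~J.~C.~Spooner, arXiv:astro-ph/0408047.
\bibitem{Folsom} D.~Folsom, C.~Blanco, M.~Lisanti and M.~Vogelsberger, arXiv:2608.00161.
\bibitem{BGG} N.~Bozorgnia, G.~B.~Gelmini and P.~Gondolo, arXiv:1205.2333.
\bibitem{Gondolo} P.~Gondolo, Phys.\ Rev.\ D {\bf 66}, 103513 (2002).
\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I} (Springer), Theorem 4.3.3.
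\bibitem{Support} R.~S.~Strichartz, Amer.\ Math.\ Monthly {\bf 89}, 377 (1982); J.~Boman and E.~T.~Quinto, Duke Math.\ J.\ {\bf 55}, 943 (1987).
\bibitem{GS} P.~Gondolo and S.~Scopel, arXiv:1703.08942.
\bibitem{LR} E.~L.~Lehmann and J.~P.~Romano, \emph{Testing Statistical Hypotheses}, 3rd ed.\ (Springer, 2005), Chap.~4.
\bibitem{Kuhlen} M.~Kuhlen, M.~Lisanti and D.~N.~Spergel, Phys.\ Rev.\ D {\bf 86}, 063505 (2012).
\bibitem{Ling} F.-S.~Ling, E.~Nezri, E.~Athanassoula and R.~Teyssier, JCAP {\bf 1002}, 012 (2010).
\bibitem{LS} J.~D.~Lewin and P.~F.~Smith, Astropart.\ Phys.\ {\bf 6}, 87 (1996).
\end{thebibliography}

\end{document}
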